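\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\vol}{\overline{\operatorname{vol}}}

\begin{document}

\title[Cohomology growth on non-K\"ahler manifolds]{Growth of cohomology groups
valued in pseudo-effective line bundles over non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25, 32L10, 32U05, 32A25}
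\keywords{Nef line bundle, pseudo-effective line bundle, multiplier ideal sheaf,
Bergman kernel, bounded mass property}

\begin{abstract}
We study the questions of Demailly and Matsumura on a compact complex $n$-fold
$X$ which need not be bimeromorphic to a K\"ahler manifold. Let $(L,h)$ be a
pseudo-effective line bundle with arbitrary singularities and $E$ a holomorphic
vector bundle. We prove that
$\dim H^q(X,L^k\otimes E\otimes\I(h^k))\le Ck^{n-q}$ for $q\ge n-1$ on every $X$,
and for all $q$ if $X$ has the bounded mass property. The same holds without
multiplier ideals for nef line bundles. This contains the recently solved
K\"ahler case and settles both questions for all compact complex surfaces. A
uniform version of the estimate turns out to be equivalent to the bounded mass
property. On arbitrary $X$ we also treat, in all degrees, a class of
singularities wider than the analytic ones.
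\end{abstract}

\maketitle

\section{Introduction}

The size of the cohomology groups of high powers of a line bundle is governed by
its positivity. Strict positivity makes the higher groups vanish. Under weaker
positivity they may survive, and a bound on their growth then takes the place of
a vanishing theorem: together with the Riemann--Roch formula, it produces
sections. This is how Siu \cite{Siu84} and Demailly \cite{Dem85} proved the
Grauert--Riemenschneider conjecture. In that application the manifold is not
assumed to be K\"ahler, which is one reason to look for estimates that do not
require a K\"ahler metric.

We first fix the terminology. Throughout, $(X,\omega)$ is a connected compact
Hermitian manifold of dimension $n$, and $h^q=\dim_\C H^q$. A singular metric on a
holomorphic line bundle $L$ is written locally as $h=e^{-\varphi}$. Its curvature
is $\Theta_h=\ddb\varphi$, and $\I(h)$ is the sheaf of holomorphic germs $f$ with
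$|f|^2e^{-\varphi}$ locally integrable. The weights of our metrics are always
quasi-plurisubharmonic (quasi-psh).
\begin{itemize}
\item $(L,h)$ is \emph{pseudo-effective} if $\Theta_h\ge0$ as a current.
\item $L$ is \emph{nef} if for each $\varepsilon>0$ it has a smooth metric with
curvature $\ge-\varepsilon\omega$.
\item $X$ has the \emph{bounded mass property} \cite{GL22,BGL} if
\[
\vol(\omega):=\sup\Big\{\int_X(\omega+\ddb v)^n:\ v\in C^\infty(X,\mathbb R),\
\omega+\ddb v\ge0\Big\}<\infty .
\]
\end{itemize}

Wang and Zhou \cite{WZ} formulated the following two questions for arbitrary $X$
and an arbitrary holomorphic vector bundle $E$ on $X$.

\begin{que}[Demailly \cite{Dem10}]\label{qD}
If $L$ is nef, is $h^q(X,L^k\otimes E)=O(k^{n-q})$?
\end{que}

\begin{que}[Matsumura \cite{Mat14}]\label{qM}
If $(L,h)$ is pseudo-effective, is
\[
h^q(X,L^k\otimes E\otimes\I(h^k))=O(k^{n-q})\,?
\]
\end{que}

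The case $q=0$ is classical. For projective $X$ the answers are positive by
\cite{Dem10} and \cite{Mat14}. On arbitrary $X$, Berndtsson \cite{Ber02} proved
the estimate for smooth semipositive metrics and $E$ of rank one. The main theorem
of Wang and Zhou \cite[Theorem 1.4]{WZ} answers Question \ref{qM} for metrics with
algebraic singularities; see \cite{HW,Wu} for related results. Qin
\cite[Theorem C]{Qin} extended it to analytic singularities with a real exponent.

Two recent papers remove the restriction on the singularities, at the price of a
K\"ahler hypothesis. Qin \cite[Theorem B]{Qin} answers Question \ref{qD} in
Fujiki's class $\mathcal C$, with refinements for coherent sheaves and the
numerical dimension which we do not pursue. Chen, Shao, Wang and Zhou \cite{CSWZ}
answer both questions on compact K\"ahler manifolds.

Both proofs combine Berndtsson's local mass estimate with a spectral gap, obtained
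by twisting with a smooth line bundle whose curvature is $\ell\omega+O(1)$ for
large $\ell$. Such bundles exist only if $d\omega=0$. We replace this argument by
two inequalities which make no use of a closed positive form.

The first bounds cohomology of degree $q$ by Bergman kernels on slices of
dimension $n-q$. By an \emph{atlas} we mean finitely many coordinate balls
$U_\alpha$, each relatively compact in a larger one, together with open sets
$V_\alpha\Subset U_\alpha$ covering $X$. For $I\subset\{1,\dots,n\}$ let
\[
S_I(x,r)=\{z\in\C^n:\ |z-x|<r,\ z_j=x_j\text{ for }j\notin I\}.
\]
Where $\varphi(x)>-\infty$, put
\[
B^I_{\varphi,r}(x)=\sup\Big\{|g(x)|^2e^{-\varphi(x)}:\ g\in\OO(S_I(x,r)),\
\int_{S_I(x,r)}|g|^2e^{-\varphi}\le1\Big\},
\]
with $B^\emptyset_{\varphi,r}=1$. In coordinates, functions are integrated against
Lebesgue measure of the appropriate dimension.

\begin{prop}\label{slice}
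Fix $(X,\omega)$, $E$ and an atlas. There are $\varepsilon,C>0$ with the following
property. Let $\lambda\ge1$, and let $F$ be a holomorphic line bundle with a
singular metric $h$, of weight $\varphi_\alpha$ on $U_\alpha$, such that
$\Theta_h\ge-\lambda\omega$. Then for $0\le q\le n$ and
$0<r\le\varepsilon\lambda^{-1/2}$,
\[
h^q(X,F\otimes E\otimes\I(h))\le
C\lambda^q\sum_\alpha\sum_{|I|=n-q}\int_{V_\alpha}B^I_{\varphi_\alpha,r}.
\]
\end{prop}

The second converts Bergman kernels into Monge--Amp\`ere masses.

\begin{prop}\label{volume}
Let $\varphi$ be a bounded measurable function on the ball
$\B(0,4r)\subset\C^n$, and let $K$ be the Bergman kernel of this ball with weight
$e^{-\varphi}$, restricted to the diagonal. Then
\[
\int_{\B(0,r)}Ke^{-\varphi}\le C_n\int_{\B(0,2r)}(\ddb\log K)^n,
\]
where $C_n$ depends only on $n$.
\end{prop}

They lead to an estimate which is uniform in the line bundle and in its metric.

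\begin{thm}\label{uniform}
Assume that $q\ge n-1$, or that $X$ has the bounded mass property. For each
holomorphic vector bundle $E$ there is $C=C(X,\omega,E)$ with the following
property. Let $1\le\lambda\le\kappa$, and let $F$ be a holomorphic line bundle
having a smooth metric $h_0$ with $-\kappa\omega\le\Theta_{h_0}\le\kappa\omega$.
Then every singular metric $h$ on $F$ with $\Theta_h\ge-\lambda\omega$ satisfies
\begin{equation}\label{eq:uniform}
h^q(X,F\otimes E\otimes\I(h))\le C\lambda^q\kappa^{n-q}.
\end{equation}
\end{thm}

In the remaining cases, Proposition \ref{slice} still applies under a local
condition on the metric.

\begin{definition}\label{def:ext}
A metric $h$ with $\Theta_h\ge0$ is \emph{$q$-extendable} if every point is the
centre of a coordinate ball on which a weight $\varphi$ of $h$ has the following
property. There are a psh function $\varphi_0$ on $\C^n$ with
$\varphi_0\le A\log(1+|z|^2)+O(1)$ for some $A\ge0$, and a closed subset $Z$ of the
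ball with zero $(2q+1)$-dimensional Hausdorff measure, such that
$\varphi=\varphi_0+O(1)$ locally outside $Z$.
\end{definition}

Our main result is the following.

\begin{thm}\label{main}
Let $(L,h)$ be a pseudo-effective line bundle and $E$ a holomorphic vector bundle
on a compact complex $n$-fold $X$. Then
\[
h^q(X,L^k\otimes E\otimes\I(h^k))\le Ck^{n-q}\qquad(k\ge1)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $q\ge n-1$;
\item[(b)] $X$ has the bounded mass property;
\item[(c)] $\mu^*h$ is $q$-extendable for some finite composition
$\mu:\widetilde X\to X$ of blow-ups with smooth centres.
\end{itemize}
In cases {\rm(a)} and {\rm(b)}, the constant $C$ does not depend on $h$.
\end{thm}

Case (a) has no hypothesis on $X$ or on the singularities. Case (b) contains the
theorem of \cite{CSWZ}. It also covers the class $\mathcal C$, all compact
surfaces, all threefolds with a pluriclosed metric, and manifolds outside
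$\mathcal C$ in every dimension $n\ge2$ (Section \ref{sec:mass}). Case (c) contains
\cite[Theorem 1.4]{WZ} and the $O(k^{n-q})$ bound of \cite[Theorem C]{Qin}. It also
allows arbitrary singularities along an analytic set of dimension at most $q$
(Remark \ref{rmk:examples}).

For Question \ref{qD} we obtain the following.

\begin{thm}\label{nef}
Let $L$ be a nef line bundle on a compact complex $n$-fold $X$.
\begin{itemize}
\item[(i)] If $q\ge n-1$, or if $X$ has the bounded mass property, then
$h^q(X,L^k\otimes E)=O(k^{n-q})$ for every holomorphic vector bundle $E$.
\item[(ii)] If $n=3$, this estimate holds for all $q$ and $E$ if and only if
$c_1(L)^3\ge0$.
\end{itemize}
\end{thm}

The next statement removes the assumptions on the type of the singularities from
\cite[Theorems 1.5 and 1.6]{WZ}.

\begin{thm}\label{locus}
Let $(L,h)$ be pseudo-effective, with weights locally bounded outside an analytic
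set of dimension $d$. Then $h^q(X,L^k\otimes E)=O(k^{n-q})$ for $q>d$ and every
holomorphic vector bundle $E$.
\end{thm}

Finally, the hypothesis on $X$ in Theorem \ref{uniform} is necessary.

\begin{thm}\label{converse}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ has the bounded mass property;
\item[(ii)] the conclusion of Theorem \ref{uniform} holds for all $q$;
\item[(iii)] $h^1(X,\I(e^{-k\psi}))=O(k^n)$ for every $\omega$-psh function $\psi$.
\end{itemize}
If they fail, then $k^{-n}h^1(X,\I(e^{-k\psi}))\to+\infty$ for some $\omega$-psh
function $\psi$.
\end{thm}

Xia and Zhang \cite{XZ} showed that (i) fails on a Hopf threefold. On that
manifold, therefore, even the order of growth $O(k^n)$ in Bonavero's singular Morse
inequalities \cite{Bon98} is lost for general quasi-psh singularities. This is not
a counterexample to Question \ref{qM}, since $\psi$ is not psh. For
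$1\le q\le n-2$ on manifolds without the bounded mass property, we do not settle
Questions \ref{qD} and \ref{qM} beyond the cases listed above.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:smooth} proves a
local slice inequality for smooth weights, and Section \ref{sec:singular} deduces
Proposition \ref{slice}. Section \ref{sec:volume} proves Proposition \ref{volume}
and a global form of it. Theorems \ref{uniform} and \ref{main} are proved in
Sections \ref{sec:uniform} and \ref{sec:main}, Theorems \ref{nef} and \ref{locus}
in Section \ref{sec:nef}, and Theorem \ref{converse} in Section
\ref{sec:converse}.

\section{Technical preliminaries}\label{sec:prelim}

In coordinates we write $\beta=\ddb|z|^2$. The value of $C$ may change from line
to line.

\subsection{The bounded mass property}\label{sec:mass}

The finiteness of $\vol(\omega)$ does not depend on $\omega$. It holds if $n\le2$
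and if $X\in\mathcal C$ \cite{GL22,BGL}. It also holds if $n=3$ and
$\ddb\omega\ge0$, and in any dimension if
$\partial\db\omega=\partial\db\omega^2=0$ \cite{Chi}. The last condition is
satisfied by the product of a Gauduchon surface and a compact K\"ahler manifold.
Such a product is not in $\mathcal C$ if the surface is not K\"ahler.

A quasi-psh function $\psi$ is $\omega$-psh if $\omega+\ddb\psi\ge0$. Every such
function is a decreasing limit of smooth $\omega$-psh functions \cite{Dem92,BK07}.
Those with $\sup_X\psi=0$ form a bounded set in $L^1(X)$ and have uniformly bounded
Lelong numbers. By Gauduchon \cite{Gau77}, $X$ carries a Hermitian metric
$\omega_G$ with $\partial\db\omega_G^{n-1}=0$.

\subsection{$L^2$ estimates}

\begin{lemma}[H\"ormander {\cite[Theorem 4.4.2]{Hor}}]\label{hormander}
Let $\varphi$ be psh on a pseudoconvex domain $\Omega\subset\C^m$. Every
$\db$-closed $(0,1)$-form $\xi\in L^2(e^{-\varphi})$ can be written $\xi=\db v$
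with
\[
\int_\Omega|v|^2(1+|w|^2)^{-2}e^{-\varphi}\le\int_\Omega|\xi|^2e^{-\varphi}.
\]
By scaling, if $\Omega$ is a ball of radius $r$, there is a solution with
$\int_\Omega|v|^2e^{-\varphi}\le4r^2\int_\Omega|\xi|^2e^{-\varphi}$.
\end{lemma}

\begin{lemma}[Ohsawa--Takegoshi--Manivel; see \cite{OT87,Dem00}]\label{OT}
Let $\Delta=\{t\in\C^q:|t|<s\}$ with $q\ge1$, let $\Omega\subset\C^m$ be a ball (a
point if $m=0$), and let $\varphi$ be smooth and psh on $\Delta\times\Omega$. Every
$g\in\OO(\Omega)\cap L^2(e^{-\varphi(0,\cdot)})$ has a holomorphic extension $G$ to
$\Delta\times\Omega$ with
\[
\int_{\Delta\times\Omega}|t|^{1-2q}|G|^2e^{-\varphi}
\le C_q\,s\int_\Omega|g|^2e^{-\varphi(0,\cdot)}.
\]
\end{lemma}

Indeed, the extension theorem of \cite{Dem00}, applied to the section $t/(es)$ of
the trivial bundle, bounds
$\int|t|^{-2q}(\log(es/|t|))^{-2}|G|^2e^{-\varphi}$ by
$C_q\int|g|^2e^{-\varphi(0,\cdot)}$, and $|t|(\log(es/|t|))^2\le Cs$ on $\Delta$.

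\subsection{Local Bergman kernels}

Write
\[
K_{\Omega,\varphi}(x)=\sup\Big\{|g(x)|^2:\ g\in\OO(\Omega),\
\int_\Omega|g|^2e^{-\varphi}\le1\Big\},
\]
so that $B^I_{\varphi,r}(x)=K_{S_I(x,r),\varphi}(x)e^{-\varphi(x)}$. We omit $I$
when it consists of all the indices.

The function $B^I_{\varphi,r}$ decreases as $r$ increases. It is unchanged if a
pluriharmonic function is added to $\varphi$, so it does not depend on the
trivialization of the line bundle. Adding a function of oscillation at most $a$ on
the slice changes it by a factor at most $e^a$. By Montel's theorem and Fatou's
lemma, $x\mapsto K_{S_I(x,r),\varphi}(x)$ is upper semicontinuous, so
$B^I_{\varphi,r}$ is measurable. For the same reasons,
\begin{equation}\label{eq:limit}
\varphi_\nu\downarrow\varphi\quad\Longrightarrow\quad
B^I_{\varphi_\nu,r}(x)\to B^I_{\varphi,r}(x)\quad\text{whenever }\varphi(x)>-\infty .
\end{equation}

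The next two lemmas are standard consequences of the $L^2$ estimates; compare
\cite{Dem92}.

\begin{lemma}\label{compare}
Let $\varphi$ be smooth on a ball $\Omega\subset\C^n$ of radius $4r$, with
$\ddb\varphi\ge-r^{-2}\beta$.
\begin{itemize}
\item[(i)] If $\B(x,\theta r)\subset\Omega$, then
$K_{\B(x,\theta r),\varphi}(x)\le C(n,\theta)K_{\Omega,\varphi}(x)$.
\item[(ii)] If $x$ is the centre of $\Omega$ and $|I|=n-q$, then
$B^I_{\varphi,r}(x)\le C_nr^{2q}B_{\varphi,r}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $\Omega=\B(0,4)$. After adding $|z|^2$, we may assume that
$\varphi$ is psh.

(i) Let $g$ be holomorphic on $\B(x,\theta)$ with norm at most $1$. Let $\chi$ be a
cut-off function on this ball, equal to $1$ on $\B(x,\theta/2)$. Solve
$\db v=g\db\chi$ on $\Omega$ with the weight $\varphi+2n\log|z-x|$. Then
$v(x)=0$. Hence $\chi g-v$ is holomorphic, takes the value $g(x)$ at $x$, and has
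norm at most $C(n,\theta)$.

(ii) We may assume $q\ge1$. Lemma \ref{OT} extends functions from $S_I(0,1)$, with
controlled norm, to a product of unit balls which contains $\B(0,1)$.
\end{proof}

\begin{lemma}\label{polynomial}
Let $\Phi$ be psh on $\C^m$, $m\ge1$, with $\Phi\le A\log(1+|w|^2)+O(1)$. Then
\[
\int_{|w|<R}B_{\Phi,r}\le C(m,R/r)(1+A)^m .
\]
\end{lemma}

\begin{proof}
Rescale so that $R=1$, and put $\Phi'=\Phi+(m+2)\log(1+|w|^2)$. For $|x|<1$, repeat
the proof of Lemma \ref{compare}(i) on $\C^m$, using the first estimate of Lemma
\ref{hormander} with the weight $\Phi+2m\log|w-x|$. Since
$|w-x|^2\le2(1+|w|^2)$, this gives
\[
B_{\Phi,r}(x)\le C(m,r)K_{\C^m,\Phi'}(x)e^{-\Phi'(x)}.
\]
The integral of $K_{\C^m,\Phi'}e^{-\Phi'}$ over $\C^m$ is the dimension of
$\OO(\C^m)\cap L^2(e^{-\Phi'})$. This space consists of polynomials of degree less
than $A+2$.
\end{proof}

\subsection{Harmonic representatives}\label{sec:harmonic}

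Fix a smooth metric on $E$, and let $h$ be a singular metric on a line bundle $F$.
Consider the $F\otimes E$-valued $(n,q)$-forms $u$ such that $u$ and $\db u$ are
locally $L^2$ for $h$. By H\"ormander's estimates on small balls, they form a fine
resolution of $K_X\otimes F\otimes E\otimes\I(h)$ \cite{Dem10}. The cohomology is
finite dimensional, so $\db$ has closed range. Hence
\[
H^q(X,K_X\otimes F\otimes E\otimes\I(h))\simeq
\mathcal H^q:=\ker\db\cap(\operatorname{Im}\db)^\perp
\subset L^2_{n,q}(X,F\otimes E,h).
\]

Let $*$ be the complex linear Hodge operator. As in \cite{Ber02}, we study an
$(n,q)$-form $u$ through the $(n-q,0)$-form $*u$. Let $D'$ be the $(1,0)$-part of
the Chern connection.

\begin{lemma}\label{bochner}
Suppose that $F$ has a smooth metric with curvature $\ge-\lambda\omega$ on an open
set $U$, where $\lambda\ge1$. Let $u$ be an $F\otimes E$-valued $(n,q)$-form of
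class $W^{1,2}$ with compact support in $U$, and let $\gamma=*u$. Then
\[
\|D'\gamma\|^2+\|\db\gamma\|^2\le
C\big(\|\db u\|^2+\|\db^*u\|^2+\lambda\|u\|^2\big),
\]
where $C$ depends only on $(X,\omega)$ and the Hermitian bundle $E$.
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. From $\db^*=-*D'*$ and $D'^*=-*\db\,*$ we get
$|D'\gamma|=|\db^*u|$ and $|\db\gamma|=|D'^*u|$. The Hermitian
Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S1]{DemB} gives
\[
\|\db u\|^2+\|\db^*u\|^2\ge\|D'^*u+\tau^*u\|^2
+\int\big\langle([\Theta_{F\otimes E},\Lambda]+T_\omega)u,u\big\rangle\,dV_\omega ,
\]
where $\tau$ and $T_\omega$ are operators of order zero depending only on $\omega$.
In bidegree $(n,q)$ the integrand is at least $-C\lambda|u|^2$.
\end{proof}

\subsection{Invariance under blow-ups}

The following lemma is well known.

\begin{lemma}\label{blowup}
Let $\mu:\widetilde X\to X$ be a finite composition of blow-ups with smooth
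centres, and let $(F,h)$ be pseudo-effective. Then
\[
H^q(X,K_X\otimes F\otimes E\otimes\I(h))\simeq
H^q(\widetilde X,K_{\widetilde X}\otimes\mu^*(F\otimes E)\otimes\I(\mu^*h)).
\]
\end{lemma}

\begin{proof}
By change of variables, $\mu_*(K_{\widetilde X}\otimes\I(\mu^*h))=K_X\otimes\I(h)$.
By the Leray spectral sequence it remains to show that the higher direct images
vanish.

Let $U$ be a small ball and $\varphi$ a weight of $h$ near $\overline U$. There is
an effective divisor $D$ with $\OO(-D)$ relatively ample. So $\mu^{-1}(U)$ is weakly
pseudoconvex and K\"ahler, and $\rho=C|z\circ\mu|^2+\log|s_D|^2$ is strictly psh for
a suitable metric on $\OO(D)$ and large $C$. By strong openness \cite{GZ15} and
H\"older's inequality, the weights $\mu^*\varphi$ and $\mu^*\varphi+\delta\rho$ have
the same multiplier ideal over $\overline U$ for small $\delta>0$. Nadel's vanishing
theorem on weakly pseudoconvex K\"ahler manifolds \cite{Dem10} now gives
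$H^j(\mu^{-1}(U),K_{\widetilde X}\otimes\I(\mu^*h))=0$ for $j>0$.
\end{proof}

\section{A slice inequality for smooth weights}\label{sec:smooth}

Let $q\ge1$ and $m=n-q$. Write $z=(t,w)\in\C^q\times\C^m$, and let $I$ be the set of
indices of the variables $w$. For $0<s\le r$ put
\[
P=\{|t|<s\}\times\{|w|<r\},
\]
and let $3P$ be its dilate. Set
$\partial_\varphi\gamma=e^\varphi\partial(e^{-\varphi}\gamma)$.

If $\db\gamma$ is small, an $(m,0)$-form $\gamma$ is nearly holomorphic on each
slice $\{t=\tau\}$. If $\partial_\varphi\gamma$ is also small, its fibre integrals
against holomorphic functions nearly have the mean value property in $t$. The
following lemma makes this quantitative, with no upper bound on the curvature. The
use of fibre integrals is suggested by Berndtsson's work on direct images
\cite{Ber09}.

\begin{lemma}\label{local}
Let $\varphi$ be smooth near $\overline{3P}$, with $\ddb\varphi\ge-r^{-2}\beta$. Let
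$\gamma_1,\dots,\gamma_N$ be $(m,0)$-forms of class $W^{1,2}$ near $\overline{3P}$
such that
\begin{equation}\label{eq:bessel}
\int_{3P}\Big|\sum_ac_a\gamma_a\Big|^2e^{-\varphi}\le M\sum_a|c_a|^2
\qquad(c\in\C^N).
\end{equation}
Let $f_a$ be the coefficient of $dw_1\wedge\dots\wedge dw_m$ in $\gamma_a$. Then,
with $C$ depending only on $n$,
\begin{multline*}
\int_P\Big(\sum_a|f_a|^2e^{-\varphi}-CMs^{-2q}B^I_{\varphi,r}\Big)_+\\
\le C\sum_a\int_{3P}\Big(r^2|\db\gamma_a|^2+s^2|\partial_\varphi\gamma_a|^2
+\frac{s^2}{r^2}|\gamma_a|^2\Big)e^{-\varphi}.
\end{multline*}
\end{lemma}

\begin{proof}
Approximation in $W^{1,2}$ changes $M$ by an arbitrarily small amount, so we may
assume that the forms are smooth. Put
\[
\Omega=\{|w|<3r\},\qquad\eta(w)=\Big(1-\frac{|w|^2}{9r^2}\Big)^2 .
\]
Then $-\log\eta$ is psh, $|d\eta|\le Cr^{-1}\eta^{1/2}$, and $\eta\ge1/4$ for
$|w|\le2r$. If $m=0$, then $\Omega$ is a point and $\eta=1$. Since
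$|z|^2/r^2\le18$ on $3P$, Lemmas \ref{hormander} and \ref{OT} apply to the weight
$\varphi-\log\eta$, with an extra factor $e^{18}$.

Fix $\tau\in\C^q$ with $|\tau|<s$, and let $\Delta=\{|t-\tau|<s\}$. Denote by
$\|\cdot\|_\tau$ the norm of $L^2(\Omega,\eta e^{-\varphi(\tau,\cdot)})$, by
$H_\tau$ the subspace of holomorphic functions, and by $\Pi_\tau$ the orthogonal
projection onto $H_\tau$.

\smallskip
\emph{Step 1: an averaging operator.}
By Lemma \ref{OT}, each $g\in H_\tau$ has a holomorphic extension $G$ to
$\Delta\times\Omega$ with
\begin{equation}\label{eq:ext}
\int_{\Delta\times\Omega}|t-\tau|^{1-2q}|G|^2\eta e^{-\varphi}\le Cs\|g\|_\tau^2 .
\end{equation}
We take the extension which minimizes the left side, so that $G$ depends linearly
on $g$. Note that $\int_{\Delta\times\Omega}|G|^2\eta e^{-\varphi}\le
Cs^{2q}\|g\|_\tau^2$. For $f\in L^2(3P,e^{-\varphi})$, define $A_\tau f\in H_\tau$ by
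\[
\langle A_\tau f,g\rangle_\tau=\frac1{|\Delta|}\int_{\Delta\times\Omega}
f\,\overline G\,\eta e^{-\varphi}\qquad(g\in H_\tau).
\]
The linear operator $A_\tau$ has norm at most $Cs^{-q}$. For $|w|<r$ we have
$\eta\ge1/4$ on $S_I((\tau,w),r)$. So \eqref{eq:bessel} gives
\begin{equation}\label{eq:pointwise}
\begin{split}
\sum_a|A_\tau f_a(w)|^2e^{-\varphi(\tau,w)}
&=\sup_{|c|=1}\Big|A_\tau\Big(\sum_ac_af_a\Big)(w)\Big|^2e^{-\varphi(\tau,w)}\\
&\le CMs^{-2q}B^I_{\varphi,r}(\tau,w).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: the derivative of a fibre integral.}
Let $\gamma$ be one of the forms $\gamma_a$, and let $f=f_a$. For $g\in H_\tau$ put
\[
\ell(t)=\int_{\{t\}\times\Omega}f\,\overline G\,\eta e^{-\varphi}\qquad(t\in\Delta).
\]
The map $t\mapsto G(t,\cdot)$ is holomorphic with values in $L^2(\Omega,\eta)$, so
$\ell$ is smooth. Its value at $\tau$ is
$\langle\Pi_\tau f(\tau,\cdot),g\rangle_\tau$, and its mean over $\Delta$ is
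$\langle A_\tau f,g\rangle_\tau$.

Let $b_j$ be the coefficient of $dt_j\wedge dw_1\wedge\dots\wedge dw_m$ in
$\partial_\varphi\gamma$. Then
\[
b_je^{-\varphi}=\frac{\partial(fe^{-\varphi})}{\partial t_j}
+\sum_{l=1}^m\frac{\partial(f_{jl}e^{-\varphi})}{\partial w_l},
\]
where the $f_{jl}$ are coefficients of $\gamma$, up to sign. As $\overline G$ is
antiholomorphic, integration by parts in $w$ yields
\[
\frac{\partial\ell}{\partial t_j}=\int_{\{t\}\times\Omega}
\Big(\eta b_j+\sum_lf_{jl}\frac{\partial\eta}{\partial w_l}\Big)
\overline G\,e^{-\varphi}.
\]
To justify it, first replace $G(t,w)$ by $G(t,\theta w)$ with $\theta<1$. There is no
boundary term because $\eta=0$ on $\partial\Omega$. Then let $\theta\to1$, using the
convergence of these dilates in $L^2(\Omega,\eta)$ and the bound on $d\eta$. The same
bound gives
\begin{equation}\label{eq:derivative}
|\partial\ell(t)|^2\le C\,Q(t)\int_{\{t\}\times\Omega}|G|^2\eta e^{-\varphi},
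\qquad
Q(t):=\int_{\{t\}\times\Omega}
\big(|\partial_\varphi\gamma|^2+r^{-2}|\gamma|^2\big)e^{-\varphi}.
\end{equation}

\smallskip
\emph{Step 3: the error of averaging.}
Apply the Bochner--Martinelli formula to $\overline\ell$ on the balls centred at
$\tau$. Its boundary term is the mean over the sphere. Averaging over the radii, we
get
\[
\Big|\ell(\tau)-\frac1{|\Delta|}\int_\Delta\ell\Big|
\le C\int_\Delta|t-\tau|^{1-2q}|\partial\ell(t)| .
\]
By \eqref{eq:derivative}, the Cauchy--Schwarz inequality and \eqref{eq:ext}, the
square of the right side is at most
$Cs\|g\|_\tau^2\int_\Delta|t-\tau|^{1-2q}Q(t)$. Since $g\in H_\tau$ is arbitrary,
\[
\|\Pi_\tau f(\tau,\cdot)-A_\tau f\|_\tau^2\le Cs\int_\Delta|t-\tau|^{1-2q}Q(t).
\]
Lemma \ref{hormander} bounds the distance from $f(\tau,\cdot)$ to $H_\tau$. Hence
\begin{equation}\label{eq:error}
\|f(\tau,\cdot)-A_\tau f\|_\tau^2\le
Cr^2\int_{\{\tau\}\times\Omega}|\db\gamma|^2e^{-\varphi}
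+Cs\int_{|t-\tau|<s}|t-\tau|^{1-2q}Q(t).
\end{equation}

Now $|f_a|^2\le2|A_\tau f_a|^2+2|f_a-A_\tau f_a|^2$. By \eqref{eq:pointwise}, the
integral over $\{\tau\}\times\{|w|<r\}$ of the positive part in the statement is at
most $8\sum_a\|f_a(\tau,\cdot)-A_\tau f_a\|_\tau^2$. Insert \eqref{eq:error} and
integrate over $|\tau|<s$. Since $\int_{|t|<s}|t|^{1-2q}=C_qs$, the lemma follows.
\end{proof}

\section{The slice inequality for singular metrics}\label{sec:singular}

Let $(F,h)$ and $\lambda$ be as in Proposition \ref{slice}, and let $q\ge1$. Fix a
chart $U=U_\alpha$, trivialize $F$ and $E$ near $\overline U$, and write
$\varphi=\varphi_\alpha$. For a constant $C_0$ depending only on $\omega$ and the
atlas, $\varphi+C_0\lambda|z|^2$ is psh. Convolution gives smooth functions
$\varphi_\nu\downarrow\varphi$ near $\overline U$ with
$\ddb\varphi_\nu\ge-C_0\lambda\beta$.

Let $\|\cdot\|_\nu$ and $\|\cdot\|_U$ be the $L^2$ norms on $U$ for the weights
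$\varphi_\nu$ and $\varphi$, and let $\db^*_\nu$ be the formal adjoint for
$\varphi_\nu$. A local approximation of the following kind is also used in the
K\"ahler case in \cite[Section 3]{CSWZ}.

\begin{lemma}\label{approx}
There are linear maps $u\mapsto u^\nu$ from $\mathcal H^q$ to the $(n,q)$-forms of
class $W^{1,2}_{\rm loc}$ on $U$ such that
\[
\db u^\nu=0,\qquad\|u^\nu\|_\nu^2+\|\db^*_\nu u^\nu\|_\nu^2\le\|u\|_U^2,
\]
and $u^\nu e^{-\varphi_\nu/2}\to ue^{-\varphi/2}$ in $L^2(U)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the closure of the smooth compactly supported $(n,q-1)$-forms on
$U$ in the graph norm of $\db$. It is the same space for all the weights
$\varphi_\nu$. Let $v^\nu\in\mathcal D$ minimize
$\|u-\db v\|_\nu^2+\|v\|_\nu^2$, and put $u^\nu=u-\db v^\nu$. This form is
$\db$-closed and depends linearly on $u$. The Euler equation is
$\db^*_\nu u^\nu=v^\nu$, so $u^\nu\in W^{1,2}_{\rm loc}$ by ellipticity. Comparison
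with $v=0$ gives
\begin{equation}\label{eq:min}
\|u^\nu\|_\nu^2+\|v^\nu\|_\nu^2\le\|u\|_\nu^2\le\|u\|_U^2 .
\end{equation}

Let $(u',v')e^{-\varphi/2}$ be the weak limit in $L^2(U)$ of a subsequence of
$(u^\nu,v^\nu)e^{-\varphi_\nu/2}$. Then $\|u'\|_U^2+\|v'\|_U^2\le\|u\|_U^2$. Since
$e^{\varphi_\nu/2}\to e^{\varphi/2}$ boundedly, $(u^\nu,v^\nu)\to(u',v')$ weakly
along this subsequence. After extension by zero, $\db v^\nu=\mathbf 1_U(u-u^\nu)$ on
$X$, and so $\db v'=\mathbf 1_U(u-u')$ on $X$.

As $u$ is orthogonal to $\operatorname{Im}\db$, we obtain
$\|u'\|_U^2=\|u\|_U^2+\|u-u'\|_U^2$. This forces $u'=u$ and $v'=0$. Thus the whole
sequence converges weakly, and by \eqref{eq:min} it converges strongly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}]
After replacing $E$ by $E\otimes K_X^{-1}$, we must bound $N=\dim\mathcal H^q$. Let
$u_1,\dots,u_N$ be an orthonormal basis. If $q=0$, the $u_a$ are holomorphic. Then
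$\sum_a|u_a|_h^2\le CB_{\varphi_\alpha,r}$ on $V_\alpha$ by the definition of
$B_{\varphi_\alpha,r}$, and it suffices to integrate.

Let $q\ge1$. By monotonicity in $r$ we may take
\[
r=\varepsilon\lambda^{-1/2},\qquad s=\varepsilon r,
\]
where $\varepsilon$ is small and will be fixed below. The constants $C$ in this proof
are independent of $\varepsilon$, $\lambda$, $F$, $h$ and $\nu$.

Fix $\alpha$ and an open set $V'$ with $V_\alpha\Subset V'\Subset U_\alpha$. Choose a
vector of the frame of $E$, and let $\gamma_a^\nu$ and $\gamma_a$ be the
corresponding components of $*u_a^\nu$ and $*u_a$. Apply Lemma \ref{bochner} to
$\chi u_a^\nu$, where $\chi\in C_c^\infty(U_\alpha)$ is fixed and equals $1$ on $V'$.
The connection matrix of $E$ is bounded, so Lemma \ref{approx} gives
\begin{equation}\label{eq:energy}
\int_{V'}\big(|\db\gamma_a^\nu|^2+|\partial_{\varphi_\nu}\gamma_a^\nu|^2\big)
e^{-\varphi_\nu}\le C\lambda,\qquad
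\int_{V'}\Big|\sum_ac_a\gamma_a^\nu\Big|^2e^{-\varphi_\nu}\le C\sum_a|c_a|^2 .
\end{equation}

Fix $I$ with $|I|=n-q$, and let $f_a^\nu$ and $f_a$ be the coefficients of $dz_I$ in
$\gamma_a^\nu$ and $\gamma_a$. Using a product lattice, cover $V_\alpha$ by
translates of $P$ which meet $V_\alpha$, so that the corresponding translates of $3P$
overlap at most $C_n$ times. For small $\varepsilon$ their closures lie in $V'$, and
$C_0\lambda\le r^{-2}$. Summing Lemma \ref{local} over these translates, we get
\[
\int_{V_\alpha}\Big(\sum_a|f_a^\nu|^2e^{-\varphi_\nu}
-Cs^{-2q}B^I_{\varphi_\nu,r}\Big)_+
\le C\Big(r^2\lambda+\frac{s^2}{r^2}\Big)N=2C\varepsilon^2N .
\]
By Lemma \ref{approx} and \eqref{eq:limit}, the integrands converge almost everywhere
along a subsequence. Fatou's lemma gives
\[
\sum_a\int_{V_\alpha}|f_a|^2e^{-\varphi_\alpha}\le
Cs^{-2q}\int_{V_\alpha}B^I_{\varphi_\alpha,r}+C\varepsilon^2N .
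\]
Sum over $I$, over the frame of $E$ and over $\alpha$. Since
$N=\sum_a\|{*u_a}\|^2$,
\[
N\le Cs^{-2q}\sum_\alpha\sum_{|I|=n-q}\int_{V_\alpha}B^I_{\varphi_\alpha,r}
+C\varepsilon^2N .
\]
Fix $\varepsilon$ with $C\varepsilon^2\le1/2$. As $N$ is finite and
$s^{-2q}=\varepsilon^{-4q}\lambda^q$, the proposition follows.
\end{proof}

\section{Bergman kernels and Monge--Amp\`ere masses}\label{sec:volume}

The proof of Proposition \ref{volume} combines the reproducing formula with Lelong's
lower bound for the volume of an analytic set in a ball. The latter is applied to the
image of the Kodaira map of the Bergman space. We include the computation, since this
map has an infinite dimensional target.

\begin{proof}[Proof of Proposition \ref{volume}]
Both sides are invariant under scaling, so let $r=1$ and $\Omega=\B(0,4)$. Let
$K(y,x)$ be the reproducing kernel and put
\[
p(x,y)=\frac{|K(y,x)|^2}{K(x)K(y)} .
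\]
The reproducing formula reads
\begin{equation}\label{eq:reproducing}
\int_{x\in\Omega}p(x,y)K(x)e^{-\varphi(x)}=1\qquad(y\in\Omega).
\end{equation}
We claim that
\begin{equation}\label{eq:lelong}
\int_{\B(0,2)}p(x,\cdot)\,(\ddb\log K)^n\ge c_n>0\qquad(|x|<1).
\end{equation}
The proposition follows by integrating \eqref{eq:lelong} against
$K(x)e^{-\varphi(x)}$ over $|x|<1$ and using \eqref{eq:reproducing}.

Fix $x$. Take an orthonormal basis $(g_j)_{j\ge0}$ of the Bergman space with
$g_0=K(\cdot,x)/\sqrt{K(x)}$. Then $(g_j)_{j\ge1}$ is an orthonormal basis of the
subspace of functions vanishing at $x$, and
\[
\sigma:=1-p(x,\cdot)=K^{-1}\sum_{j\ge1}|g_j|^2
\]
is smooth and nonnegative, with $\sigma(x)=0$. For $y\ne x$, the affine function
$a(z)=\langle z-x,y-x\rangle/(8|y-x|)$ has modulus at most $1$ on $\Omega$. So
$aK(\cdot,y)/\sqrt{K(y)}$ vanishes at $x$ and has norm at most $1$. Evaluating it at
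$y$, we find
\[
\sigma(y)\ge|a(y)|^2=|y-x|^2/64 .
\]

Choose a regular value $\delta\in(1/128,1/64)$ of $\sigma$. Then
$W=\{\sigma<\delta\}$ is relatively compact in $\B(0,2)$, and $g_0\ne0$ near
$\overline W$. There the function
\[
\xi=\log\sum_{j\ge1}|g_j/g_0|^2=\log\frac\sigma{1-\sigma}
\]
is psh, is smooth outside $x$, and equals $\log|y-x|^2+O(1)$ near $x$. By the
comparison theorem for Lelong numbers \cite[Chapter III, \S7]{DemB}, the measure
$(\ddb\xi)^n$ has mass $(2\pi)^n$ at $x$.

We have $\log K=\log|g_0|^2+\log(1+e^\xi)$. The derivative of $\log(1+e^\xi)$ with
respect to $\xi$ is $\sigma$, which equals $\delta$ on $\partial W$. Two applications
of Stokes' theorem give
\[
\int_W(\ddb\log K)^n=\delta^n\int_{\partial W}i\db\xi\wedge(\ddb\xi)^{n-1}
=\delta^n\int_W(\ddb\xi)^n\ge(2\pi\delta)^n .
\]
Since $p(x,\cdot)\ge1/2$ on $W$, this proves \eqref{eq:lelong}.
\end{proof}

We next glue the local kernels, following Demailly \cite{Dem92}. The gluing is
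arranged so that a fixed proportion of their Monge--Amp\`ere mass is kept.

\begin{prop}\label{glue}
Fix $(X,\omega)$ and an atlas. There are $r_0,C>0$ with the following property. Let
$0<r\le r_0$, and let $h$ be a smooth metric on a line bundle whose weights satisfy
$\ddb\varphi_\alpha\ge-r^{-2}\beta$ in every chart. For each $\alpha$ there is
$\Psi\in C^\infty(X,\mathbb R)$ such that
\[
T:=\Theta_h+\ddb\Psi+Cr^{-2}\omega\ge0\qquad\text{and}\qquad
\int_{V_\alpha}B_{\varphi_\alpha,r}\le C\int_XT^n .
\]
\end{prop}

\begin{proof}
In each set $V_{\alpha'}$ choose a maximal $r$-separated subset for the coordinates of
that chart. Enumerate all these points as $x_j$. Let $\B_j(\rho)$ be the ball of
centre $x_j$ and radius $\rho$ in the corresponding chart. The balls $\B_j(r)$ cover
$X$. For small $r_0$, the balls $\B_j(4r)$ lie in fixed compact subsets of their
charts.

Let $K_j$ be the Bergman kernel of $\B_j(4r)$ for the local weight $\varphi$ of $h$,
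and put $\psi_j=\log K_j-\varphi$. This function does not depend on the
trivialization, and $\Theta_h+\ddb\psi_j=\ddb\log K_j\ge0$. There is a constant $C_1$,
independent of $h$ and $r$, such that
\begin{equation}\label{eq:overlap}
|\psi_j-\psi_l|\le C_1\quad\text{on }\overline{\B_j(3r)}\cap\overline{\B_l(3r)} .
\end{equation}
Indeed, let $x$ belong to this intersection. For a fixed $\theta>0$, the ball of
centre $x$ and radius $\theta r$ in the chart of $x_l$ lies in
$\B_j(4r)\cap\B_l(4r)$. The Lebesgue measures of the two charts are comparable, so
Lemma \ref{compare}(i) gives $\psi_j(x)\le\psi_l(x)+C_1$.

Now fix $\alpha$. The points chosen in $V_\alpha$ can be divided into at most $C_n$
classes, in each of which the balls $\B_j(4r)$ are disjoint. For one of these classes,
say $J$, Lemma \ref{compare}(i) and Proposition \ref{volume} give
\begin{equation}\label{eq:class}
\int_{V_\alpha}B_{\varphi_\alpha,r}\le C\sum_{j\in J}\int_{\B_j(r)}B_{\varphi_\alpha,r}
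\le C\sum_{j\in J}\int_{\B_j(2r)}(\ddb\log K_j)^n .
\end{equation}
Put $a=C_1+3$ and
\[
\widetilde\psi_j=\psi_j+a\Big(d_j-\frac{|z-x_j|^2}{r^2}\Big),\qquad
d_j=\begin{cases}6,&j\in J,\\1,&j\notin J.\end{cases}
\]
Let $\Psi(x)$ be the regularized maximum, with all parameters equal to $1$, of the
numbers $\widetilde\psi_j(x)$ for which $x\in\B_j(3r)$. Recall from
\cite[Chapter I, Lemma 5.18]{DemB} that the regularized maximum is smooth, convex and
nondecreasing, and commutes with the addition of a constant. An entry lying at least
$2$ below another one can be omitted.

If $x\in\partial\B_j(3r)$, choose $l$ with $x\in\B_l(r)$. By \eqref{eq:overlap},
\[
\widetilde\psi_j(x)\le\psi_j(x)-3a<\widetilde\psi_l(x)-2 .
\]
Hence $\Psi$ is smooth on $X$. For a fixed large $C$, every $j$ satisfies
\[
\Theta_h+\ddb\widetilde\psi_j+Cr^{-2}\omega\ge\ddb\log K_j\ge0,
\]
and so $T\ge0$.

Finally let $j\in J$ and $x\in\B_j(2r)$. Any other index $l$ occurring at $x$ lies
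outside $J$, so
\[
\widetilde\psi_l(x)\le\psi_j(x)+C_1+a\le\widetilde\psi_j(x)-3 .
\]
Thus $\Psi=\widetilde\psi_j$ and $T\ge\ddb\log K_j$ on $\B_j(2r)$. These balls are
disjoint, and \eqref{eq:class} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{uniform}}\label{sec:uniform}

Fix an atlas, and let $\varepsilon$ be as in Proposition \ref{slice}. We are free to
decrease $\varepsilon$. All constants depend only on $(X,\omega)$, $E$ and the atlas.

\smallskip
(1) \emph{The case $q=n$.} Since $B^\emptyset_{\varphi,r}=1$, Proposition \ref{slice}
gives the bound $C\lambda^n$.

\smallskip
(2) \emph{The case $q=n-1$.} Let $r=\varepsilon\lambda^{-1/2}$, and fix $\alpha$ and
$I=\{l\}$. The function $\phi=\varphi_\alpha+C_0\lambda|z|^2$ is psh. Since
$|z|^2-|z-x|^2$ is pluriharmonic, $B^I_{\varphi_\alpha,r}\le CB^I_{\phi,r}$. Fix
$\chi\in C_c^\infty(U_\alpha)$ with $\chi\ge0$ and $\chi=1$ near
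$\overline{V_\alpha}$.

Let $Y$ be a line parallel to the $z_l$-axis with $\phi|_Y\not\equiv-\infty$, and let
$x\in Y\cap V_\alpha$. By the Riesz decomposition, on the disc $D=S_I(x,2r)$ the
function $\phi|_Y$ differs by a harmonic function from
\[
\Phi(w)=\frac1{2\pi}\int_D\log|w-\zeta|^2\,\ddb(\phi|_Y)(\zeta).
\]
Lemma \ref{polynomial}, applied to $\Phi$ with $m=1$ and $R=r$, gives
\[
\int_{S_I(x,r)}B^I_{\phi,r}\le C\Big(1+\int_D\ddb(\phi|_Y)\Big).
\]
Cover $Y\cap V_\alpha$ by at most $Cr^{-2}$ such discs, whose doubles have bounded
overlap. For small $\varepsilon$ we obtain
\[
\int_{Y\cap V_\alpha}B^I_{\phi,r}\le C\lambda+C\int_Y\chi\,\ddb(\phi|_Y).
\]
Integrate over the lines $Y$. By Fubini's theorem and the positivity of $\ddb\phi$
and of $\Theta_h+\lambda\omega$,
\[
\int_{V_\alpha}B^I_{\varphi_\alpha,r}\le
C\lambda+C\int_X(\Theta_h+\lambda\omega)\wedge\omega_G^{n-1}.
\]
Since $\partial\db\omega_G^{n-1}=0$, we may replace $\Theta_h$ by $\Theta_{h_0}$ in the
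last integral. So the right side is at most $C\kappa$, and Proposition \ref{slice}
gives the bound $C\lambda^{n-1}\kappa$.

\smallskip
(3) \emph{The case $\vol(\omega)<\infty$.} Let $r=\varepsilon\kappa^{-1/2}$, which is
allowed in Proposition \ref{slice} because $\lambda\le\kappa$. Write
$h=h_0e^{-\psi}$. The function $\psi$ is $2\kappa\omega$-psh, so it is the decreasing
limit of smooth $2\kappa\omega$-psh functions $\psi_\nu$. The metrics
$h_\nu=h_0e^{-\psi_\nu}$ have curvature $\ge-3\kappa\omega$. For small $\varepsilon$
their weights therefore satisfy $\ddb\varphi_{\alpha,\nu}\ge-r^{-2}\beta$.

Apply Proposition \ref{glue} to $h_\nu$. As $\Theta_{h_0}\le\kappa\omega$, the
resulting form satisfies
\[
0\le T\le C\kappa\omega+\ddb(\psi_\nu+\Psi).
\]
Consequently
\[
\int_{V_\alpha}B_{\varphi_{\alpha,\nu},r}\le C\kappa^n\,\vol(\omega)
\]
for all $\nu$. For $|I|=n-q$, Fatou's lemma, \eqref{eq:limit} and Lemma
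\ref{compare}(ii) now give
\[
\int_{V_\alpha}B^I_{\varphi_\alpha,r}
\le\liminf_{\nu\to\infty}\int_{V_\alpha}B^I_{\varphi_{\alpha,\nu},r}
\le Cr^{2q}\kappa^n\,\vol(\omega)\le C\kappa^{n-q}\,\vol(\omega).
\]
Proposition \ref{slice} yields \eqref{eq:uniform}. \qed

\begin{rmk}
Let $h$ be smooth and $q\ge1$. By Lemma \ref{bochner}, orthonormal $(n,q)$-eigenforms
of the $\db$-Laplacian with eigenvalues at most $\lambda$ satisfy \eqref{eq:energy}
without any approximation. So the bound of Theorem \ref{uniform} also holds for the
number of these eigenvalues. Under the hypotheses of that theorem, this gives
Berndtsson's eigenvalue estimate \cite{Ber02} with a constant independent of the
metric.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Choose $A_0\ge1$ and a smooth metric on $L$ with curvature between $-A_0\omega$ and
$A_0\omega$. Cases (a) and (b) follow from Theorem \ref{uniform} with $F=L^k$,
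$\lambda=1$ and $\kappa=A_0k$.

Consider case (c). By (a) we may assume that $m=n-q\ge1$. By Lemma \ref{blowup} we may
replace $X$ by $\widetilde X$, and $E$ by the fixed bundle
$K_{\widetilde X}\otimes\mu^*(K_X^{-1}\otimes E)$. So we assume that $h$ itself is
$q$-extendable.

Fix a point, and take $\varphi$, $\varphi_0$, $A$ and $Z$ as in Definition
\ref{def:ext}. By Shiffman's slicing lemma \cite{Shi68}, almost every $m$-dimensional
linear subspace of $\C^n$ meets $Z$ in a set of zero one-dimensional Hausdorff
measure. After a unitary change of coordinates, this holds for all the $m$-dimensional
coordinate subspaces. In each of them, almost every small sphere centred at $0$ then
avoids $Z$.

Fix $I$ with $|I|=m$, and write $z=(t,w)$ with $w=(z_j)_{j\in I}$. As $Z$ is closed,
there are small numbers $0<\rho_1<\rho<\rho_2$ and $\delta>0$, and a constant $C_2$,
such that
\[
\varphi_0-C_2\le\varphi\le\varphi_0+C_2\qquad
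\text{for }|t|\le\delta,\ \rho_1\le|w|\le\rho_2 .
\]
Choose $b>0$ with $b\log(\rho_1^2/\rho^2)<-C_2$ and $b\log(\rho_2^2/\rho^2)>C_2$, and
put $\varphi_1=\varphi_0+b\log(|w|^2/\rho^2)$. For $|t|<\delta$ define
\[
\Phi_t(w)=\begin{cases}
\varphi(t,w),&|w|\le\rho_1,\\
\max\{\varphi(t,w),\varphi_1(t,w)\},&\rho_1\le|w|\le\rho_2,\\
\varphi_1(t,w),&|w|\ge\rho_2 .
\end{cases}
\]
The maximum equals $\varphi$ near the inner sphere and $\varphi_1$ near the outer one.
So for almost every $t$, the function $\Phi_t$ is psh on $\C^m$, and
$\Phi_t\le(A+b)\log(1+|w|^2)+O(1)$. For fixed $r\le\rho_1/2$, Lemma \ref{polynomial}
gives
\begin{equation}\label{eq:extendable}
\int_{|t|<\delta,\ |w|<\rho_1/2}B^I_{k\varphi,r}
=\int_{|t|<\delta}\int_{|w|<\rho_1/2}B_{k\Phi_t,r}\le Ck^m ,
\end{equation}
with $C$ independent of $k$.

Choose a neighbourhood $V$ of the point which lies in the domain of integration of
\eqref{eq:extendable} for every $I$. Finitely many such neighbourhoods cover $X$ and
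define an atlas. Apply Proposition \ref{slice} to this atlas and to $(L^k,h^k)$, with
$\lambda=1$ and a fixed small $r$. By \eqref{eq:extendable} we get the bound
$Ck^{n-q}$. \qed

\begin{rmk}\label{rmk:examples}
Case (c) applies in the following situations.
\begin{itemize}
\item[(i)] Locally $\varphi=c\log\sum_j|f_j|^2+O(1)$, with $f_j$ holomorphic and a
fixed real $c>0$. The integral closures of the ideals $(f_j)$ form a coherent ideal
sheaf on $X$. On a log resolution of it, the weight is
$\sum_jc_j\log|z_j|^2+O(1)$ with $c_j\ge0$. So (c) holds for every $q$. The remainder
need only be bounded, whereas in \cite{WZ,Qin} it is smooth.
\item[(ii)] The weights are locally bounded outside an analytic set of dimension at
most $q$. Here we take $\varphi_0=0$.
\end{itemize}
\end{rmk}

\section{A partial solution to Question \ref{qD}}\label{sec:nef}

\begin{proof}[Proof of Theorem \ref{nef}]
(i) For each $k$, the bundle $L^k$ has a smooth metric with curvature $\ge-\omega$. Its
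multiplier ideal is trivial. Apply Theorem \ref{uniform} with $\lambda=1$ and
$\kappa=A_0k$, where $A_0$ is chosen as in Section \ref{sec:main}.

(ii) The Riemann--Roch formula gives
\begin{equation}\label{eq:RR}
\chi(X,L^k\otimes E)=\operatorname{rank}(E)\,\frac{c_1(L)^3}6\,k^3+O(k^2).
\end{equation}
If the estimate holds in all degrees, then $\chi(X,L^k)\ge-Ck^2$, and so
$c_1(L)^3\ge0$.

Conversely, assume that $c_1(L)^3\ge0$. If $X$ is Moishezon, then $X\in\mathcal C$ and
(i) applies. Otherwise all the Kodaira maps of $L$ have rank at most $2$, and Siegel's
lemma \cite[Section 2.2]{MM07} gives $h^0(X,L^k)=O(k^2)$.

The same bound holds for $h^0(X,L^k\otimes E)$, by an argument of Fujita recalled in
\cite[Section 3]{Qin}. Choose a maximal family of generically independent morphisms
$L^{-a_i}\to E$ with $a_i\ge1$. Let $\mathcal G\simeq\bigoplus_iL^{-a_i}$ be the
subsheaf they generate, and $\mathcal G'$ its saturation in $E$. By maximality, every
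section of $L^k\otimes E$ is a section of $L^k\otimes\mathcal G'$. The sheaf
$\mathcal G'/\mathcal G$ is supported in dimension at most $2$, so
$h^0(X,L^k\otimes\mathcal G'/\mathcal G)=O(k^2)$ \cite{Dem10b}. Hence
$h^0(X,L^k\otimes E)=O(k^2)$.

By (i), $h^2(X,L^k\otimes E)=O(k)$ and $h^3(X,L^k\otimes E)=O(1)$. Thus \eqref{eq:RR}
becomes
\[
h^1(X,L^k\otimes E)=-\operatorname{rank}(E)\,\frac{c_1(L)^3}6\,k^3+O(k^2)\le Ck^2 .
\qedhere
\]
\end{proof}

\begin{rmk}
In particular, Question \ref{qD} has a positive answer on every compact threefold with
$b_2=0$. This includes the Hopf threefold of \cite{XZ}, which does not have the bounded
mass property.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{locus}]
We use the exact sequence argument of \cite[Section 7]{WZ}. The sheaf $\OO_X/\I(h^k)$
is supported in dimension at most $d$, so its twists have no cohomology in degrees
$q>d$. For these $q$ the map
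\[
H^q(X,L^k\otimes E\otimes\I(h^k))\longrightarrow H^q(X,L^k\otimes E)
\]
is therefore surjective. Its source has dimension $O(k^{n-q})$ by Theorem
\ref{main}(c) and Remark \ref{rmk:examples}(ii).
\end{proof}

\section{A characterization of the bounded mass property}\label{sec:converse}

We first turn Monge--Amp\`ere mass into isolated poles.

\begin{lemma}\label{poles}
Let $v$ be smooth with $\omega_v:=\omega+\ddb v>0$. There are a finite set
$S\subset X$, a number $\delta>0$ and an $\omega$-psh function $u$, smooth outside $S$,
such that $u=\delta\log|z-x|^2+O(1)$ near each $x\in S$ and
\[
\delta^n\,\#S\ge c_n\int_X\omega_v^n ,
\]
where $c_n>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix a function $\vartheta$ with compact support in the unit ball of $\C^n$, smooth
outside $0$ and equal to $\log|z|^2$ near $0$. Then $\ddb\vartheta\ge-b\beta$ for some
$b=b(n)>0$.

Up to a null set, $X$ is a finite disjoint union of open sets, each of which has
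coordinates with $\beta\le\omega_v\le2\beta$. For small $\rho$, these sets contain at
least $c\rho^{-2n}\int_X\omega_v^n$ disjoint coordinate balls of radius $\rho$, where
$c=c(n)>0$. Let $S$ be the set of their centres, and put
\[
\delta=\frac{\rho^2}b,\qquad
u=v+\delta\sum_{x\in S}\vartheta\Big(\frac{z-x}\rho\Big).
\]
On each ball $\omega+\ddb u\ge\omega_v-\beta\ge0$, and $u=v$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{uniform} shows that (i) implies (ii). To deduce (iii) from (ii), take
$F=E=\OO_X$, $h=e^{-k\psi}$ and $\lambda=\kappa=k$. It remains to construct $\psi$ as
in the last assertion when $\vol(\omega)=\infty$.

The supremum defining $\vol(\omega)$ is unchanged if we require $\omega_v>0$, since $v$
can be replaced by $\theta v$ with $\theta\uparrow1$. So Lemma \ref{poles} provides
$(u_j,S_j,\delta_j)$, $j\ge1$, with
\[
\sup_Xu_j=0,\qquad\delta_j^n\,\#S_j\ge j\,2^{jn}.
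\]
The $u_j$ are bounded in $L^1(X)$, so $\psi=\sum_{j\ge1}2^{-j}u_j$ is $\omega$-psh.

The tail $\sum_{j>l}2^{-j}u_j$ is $2^{-l}\omega$-psh, so its Lelong numbers are
$O(2^{-l})$. Hence the Lelong numbers of $\psi$ vanish outside the countable set
$\bigcup_jS_j$. By Skoda's theorem \cite{Sko72}, $e^{-k\psi}$ is integrable near every
point with zero Lelong number. The zero set of $\I_k:=\I(e^{-k\psi})$ is thus a
countable compact analytic set, so it is finite.

Fix $j$ and put $a=2^{-j}\delta_j$. Near $x\in S_j$ we have
$k\psi\le ka\log|z-x|^2+O(1)$. For large $k$, the stalk $(\I_k)_x$ is therefore
contained in $\mathfrak m_x^{\lfloor ka\rfloor-n+1}$, an ideal of colength
$\binom{\lfloor ka\rfloor}n$. The exact sequence
\[
\C=H^0(X,\OO_X)\longrightarrow H^0(X,\OO_X/\I_k)\longrightarrow H^1(X,\I_k)
\]
gives $h^1(X,\I_k)\ge\#S_j\binom{\lfloor ka\rfloor}n-1$. Thus
\[
\liminf_{k\to\infty}k^{-n}h^1(X,\I_k)\ge\frac{a^n\,\#S_j}{n!}\ge\frac j{n!}.
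\]
Since $j$ is arbitrary, $k^{-n}h^1(X,\I_k)\to+\infty$.
\end{proof}

\end{document}
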